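\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\bx{{\bf x}}
\def\ee{\varepsilon}
\def\rn{\varrho_{\rm no}}
\def\rt{\varrho_{\rm td}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Zero-delay and zero-noise limits at a planar two-fold, with sharp bounds on the probability of heading right.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sliding orbit that reaches a visible two-fold of a planar discontinuous vector field can be continued in many ways. Simpson proposed that a vanishing amount of hysteresis, time-delay or noise selects the two tangent orbits with definite probabilities, and proved this for hysteresis. Here it is proved for time-delay and for noise, for all parameter values. The probability selected by noise was previously known, formally, in three special cases. We show that it has a hidden symmetry, and enclose it between two elementary functions throughout the parameter plane. This determines its exact range for each ratio of the two tangential speeds, and shows that noise always favours the side on which the tangential motion is faster.
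\end{abstract}

\section{Introduction}

Orbits of a discontinuous vector field may slide along a discontinuity surface \cite{Fi88}. A {\em two-fold} is a point at which the vector field is tangent to the surface from both sides. At the planar two-fold studied here, sliding changes from attracting to repelling. An open set of initial points is carried into the two-fold, and beyond it the equations do not determine the motion. To leading order the system is
\begin{equation}
(\dot x,\dot y)=\begin{cases}(-\cA y,\,\cB), & x<0,\\ (y,\,1), & x>0,\end{cases}
\qquad \cA,\cB>0.
\label{eq:lead}
\end{equation}

Simpson \cite{Si13} perturbed such systems by hysteresis, time-delay and noise, and asked what proportion $\varrho$ of orbits leave to the right as the perturbation vanishes. For hysteresis he proved that $\varrho_{\rm hy}=\cA/(\cA+\cB)$. For time-delay he computed a value $\rt$ numerically, by an exchange of limits that was left unproved. For noise he derived a parabolic boundary value problem by a formal expansion, whose justification was also left open. From that problem he obtained
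\begin{equation}
\rn(\cA,\cA^2)=\frac1{1+\cA},\qquad \rn(\cA,1)=\frac12,\qquad \lim_{\cA\to0}\rn(\cA,\cB)=\frac12,
\label{eq:special}
\end{equation}
and computed other values numerically.

In this paper we prove that both limits exist for the full nonlinear system (Theorems \ref{th:delay} and \ref{th:noise}). The noise may be state-dependent and degenerate. We then describe $\rn$ for all $\cA$ and $\cB$ (Theorem \ref{th:rho}). It satisfies $\rn(\cA,\cB)=\rn(\cB/\cA,\cB)$, it is strictly decreasing in $\cB$, and
\begin{equation}
\frac12\left(\frac{\cA}{\cA+\cB}+\frac1{1+\cA}\right)\;\le\;\rn(\cA,\cB)\;\le\;\frac1{1+\sqrt\cB}
\qquad\text{for }\cB\le1,
\label{eq:bounds}
\end{equation}
with both inequalities reversed for $\cB\ge1$. The left-hand side is exact in all three cases of (\ref{eq:special}). The right-hand side is attained for every $\cB$.

Selection by small noise goes back to Bafico and Baldi \cite{BaBa82}. For discontinuous drift, zero-noise limits are Filippov solutions \cite{BuOu09}. The closest rigorous work is that of Pilipenko and Proske \cite{PiPr15}, extended to H\"older drift by Kulik and Pilipenko \cite{KuPi20}. They identify the limit near a hyperplane whose type (attracting or repelling, for instance) is locally constant. This excludes the change of type that occurs at a two-fold. For {\em invisible} two-folds, noise is studied in \cite{SiJe15}, and limit cycles created by hysteresis and delay in \cite{NoSa26}.

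The scalings and the boundary value problem used below are taken from \cite{Si13}. That paper also observes that when $\cB=1$ the derivative of the solution is a time-reversed probability density. This is an instance of Siegmund duality \cite{Si76}, and our Lemma \ref{le:pair} extends the observation to pairs of different systems. The other main ingredient of (\ref{eq:bounds}) is a monotonicity property of the solution on the discontinuity line, Lemma \ref{le:mono}.

Section \ref{sec:setup} sets out the assumptions. Time-delay is treated in \S\ref{sec:delay} and noise in \S\ref{sec:noise}, and \S\ref{sec:conc} contains conclusions. The longer proofs are placed in the appendices.

\section{The two-fold and its outgoing orbits}
\label{sec:setup}

Write $\bx=(x,y)$ and consider $\dot\bx=F^\pm(\bx)$ for $\pm x>0$, where $F^\pm=(f^\pm,g^\pm)$ are smooth. We assume
\begin{equation}
f^\pm(0,0)=0,\qquad \partial_yf^\pm(0,0)=\pm\alpha_\pm,\qquad g^\pm(0,0)=\gamma_\pm,
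\label{eq:local}
\end{equation}
with $(\alpha_+,\gamma_+)=(1,1)$ and $(\alpha_-,\gamma_-)=(\cA,\cB)$. This is the general form derived in \cite[\S2]{Si13}. We also assume that $F^\pm$ and their derivatives are bounded on $\mathbb R^2$, and that for some $c>0$
\begin{equation}
g^\pm\ge c,\qquad \pm\frac{f^\pm(0,y)}{y}\ge\frac{c}{1+|y|}\quad(y\ne0).
\label{eq:global}
\end{equation}
Given (\ref{eq:local}), this can be arranged by altering $F^\pm$ outside a small neighbourhood of the origin. The results then apply to the unaltered system for as long as the limiting orbits stay in that neighbourhood. Below, $c$ and $C$ are positive constants that may change from line to line.

For $y_0<0$, let $\Gamma^\pm$ be the Filippov solution that slides from $(0,y_0)$ to the origin and thereafter follows $F^\pm$. For a perturbation of size $\ee$, we say that a path {\em heads right} if $x>0$ at all times at which $y\ge\sqrt\ee$. {\em Heading left} is defined likewise.

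\begin{lemma}
\label{le:paths}
Let $\ee_n\to0$ and $0\le\delta_n\to0$. Suppose that, uniformly on $[0,T]$, the continuous paths $\bx_n$ satisfy
\[
\bx_n(t)=(0,y_0)+\int_0^tF^{\sigma_n(s)}(\bx_n(s))\,ds+o(1),
\]
where $\sigma_n(s)=\sgn x_n(s-\delta_n)$ for almost all $s>\delta_n$. If each $\bx_n$ heads right (left) with $\ee=\ee_n$, then $\bx_n\to\Gamma^+$ ($\Gamma^-$) uniformly.
\end{lemma}

\begin{proof}
Along a subsequence, $\bx_n$ converges uniformly and the indicator of $\{\sigma_n=+\}$ converges weak-$*$ to some $\lambda(t)\in[0,1]$. The limit obeys $\dot\bx=\lambda F^++(1-\lambda)F^-$, with $\lambda=1$ where $x>0$ and $\lambda=0$ where $x<0$. While $y<0$ both fields point towards the axis, so $x=0$ and $\lambda$ takes its sliding value. Once $y>0$ we have $\lambda=1$ (respectively $0$) by hypothesis.
\end{proof}

\section{Time-delay}
\label{sec:delay}

Consider the delayed system
\begin{equation}
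\dot\bx(t)=F^{\sigma(t)}(\bx(t)),\qquad \sigma(t)=\sgn x(t-\ee),
\label{eq:delay}
\end{equation}
with $\bx(0)=(0,y_0)$ and $\sigma=+$ on $[0,\ee]$. We call $\sigma$ the {\em mode}. By (\ref{eq:global}) an arc of $F^\pm$ meets the axis finitely often, so (\ref{eq:delay}) is solved uniquely in steps of length $\ee$.

In the variables $(x/\ee^2,y/\ee,t/\ee)$ the delay is $1$, and $F^\pm$ converge on compact sets to $(\pm\alpha_\pm y,\gamma_\pm)$. We refer to this limit as the {\em model system}. Some of its orbits oscillate about the positive $y$-axis for ever. The next lemma, proved in Appendix \ref{app:delay}, shows that these are negligible.

\begin{lemma}
\label{le:model}
For all but countably many $z>0$, the orbit of the model system from $(0,-z)$ meets the axis finitely often.
\end{lemma}

\begin{theorem}
\label{th:delay}
There is a number $\rt\in(0,1)$, depending only on $\cA$ and $\cB$, with the following property. For every compact interval in $(-\infty,0)$, the fractions of its points $y_0$ whose orbits under (\ref{eq:delay}) head right and head left tend to $\rt$ and $1-\rt$ as $\ee\to0$.
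\end{theorem}

\begin{proof}
Write $y_0=-z$, and fix $z^*$ larger than every $z$ in the interval. Put $\mu=\ee/z$, $t=\ee s$, $x=\ee z\xi$ and $y=-z+\ee\eta$. Then
\[
\frac{d\xi}{ds}=\frac1z f^\pm\big(\mu z^2\xi,\,z(\mu\eta-1)\big),\qquad
\frac{d\eta}{ds}=g^\pm\big(\mu z^2\xi,\,z(\mu\eta-1)\big).
\]
Since $f^\pm(0,0)=0$, the right-hand sides are smooth for $z\in[0,z^*]$ and small $\mu\ge0$. At $\mu=0$ we have $d\xi/ds=\mp k_\pm(z)$ with $k_\pm>0$. The orbit then spends times $1$, $1+k_+/k_-$ and $k_-/k_+$ in the modes $+$, $-$ and $+$, and is back on the axis. At that moment $x$ has been positive for longer than the delay, so the orbit is again in a state of the initial type. Both crossings are transversal. Hence for small $\mu$ there is a return map
\[
P(z)=z-\ee H(z,\ee/z),\qquad H\text{ smooth},\quad c\le H\le C.
\]
On $[L\ee,z^*]$, with $L$ large and $\ee$ small, differentiation gives $P'\ge\frac12$ and $|P''|\le C(\ee+\ee^2/z^3)$.

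We now use the usual bounded distortion argument. Let $J_0=[P(L\ee),L\ee]$ and $J_n=P^{-n}(J_0)$. These intervals are adjacent and have length $O(\ee)$. The oscillation of $\log(P^n)'$ over $J_n$ is at most
\[
\sum_{j=1}^n\int_{J_j}\frac{|P''|}{P'}\,dz\le C\int_{L\ee}^{z^*}\Big(\ee+\frac{\ee^2}{z^3}\Big)dz\le C(\ee+L^{-2}).
\]
The orbits of $z$ and $P(z)$ head the same way. So, up to an error $O(\ee)$, each of the two fractions in the theorem is within a factor ${\rm e}^{C(\ee+L^{-2})}$ of the corresponding fraction of $J_0$.

Fix $L$ and let $\ee\to0$. Then $J_0/\ee$ tends to an interval $J(L)$ determined by the model system. Take a point of $J(L)$ that is not exceptional in Lemma \ref{le:model}. If the rescaled orbit of (\ref{eq:delay}) converges to the model orbit on $[0,n]$, then the modes converge in measure on $[0,n+1]$, and Gronwall's inequality gives convergence on $[0,n+1]$. The model orbit eventually stays on one side. For small $\ee$ the true orbit therefore lies on that side, with $y>0$, for a whole delay interval, and by (\ref{eq:global}) it stays there. By dominated convergence the two fractions of $J_0$ tend to numbers $\varphi(L)$ and $1-\varphi(L)$ that depend only on $L$, $\cA$ and $\cB$.

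The upper and lower limits of the fraction heading right are thus both $\varphi(L)+O(L^{-2})$, for every large $L$. So they coincide, and
\begin{equation}
\rt=\varphi(L)+O(L^{-2}).
\label{eq:rt}
\end{equation}
The same applies to the fraction heading left. Finally $0<\varphi(L)<1$, as noted at the end of Appendix \ref{app:delay}, and the distortion bound then gives $0<\rt<1$.
\end{proof}

Equation (\ref{eq:rt}) justifies the exchange of limits proposed in \cite[\S4]{Si13}, and gives its rate of convergence.

\section{Noise}
\label{sec:noise}

We now consider any weak solution of
\begin{equation}
d\bx=F^{\sgn x}(\bx)\,dt+\ee D(\bx)\,d{\bf W},\qquad \bx(0)=(0,y_0),\quad y_0<0.
\label{eq:sde}
\end{equation}
The matrix $D$ is bounded and continuous, and its first row never vanishes. By rescaling $\ee$ we give this row unit length at the origin. By the occupation times formula \cite{ReYo99}, solutions spend zero time on the axis.

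\subsection{The boundary value problem and the zero-noise limit}

In the variables $u=x/\ee^{4/3}$ and $v=y/\ee^{2/3}$, the backward equation of (\ref{eq:sde}) formally reduces to
\begin{equation}
\gamma_\pm Q_v\pm\alpha_\pm vQ_u+\tfrac12Q_{uu}=0\quad\text{for }\pm u>0,
\label{eq:Q}
\end{equation}
with $Q$ and $Q_u$ continuous at $u=0$ \cite{Si13}. For $r\ge0$ put $Q_+(r,v)=Q(r,v)$ and $Q_-(r,v)=Q(-r/\sqrt\cB,v)$. With $\cL_\pm=\partial_v+b_\pm v\,\partial_r+\frac12\partial_r^2$, the problem becomes
\begin{equation}
\cL_\pm Q_\pm=0,\qquad\text{and}\qquad Q_+=Q_-,\quad p_+\partial_rQ_++p_-\partial_rQ_-=0\quad\text{at }r=0,
\label{eq:bvp}
\end{equation}
where
\begin{equation}
b_+=1,\qquad b_-=\frac{\cA}{\sqrt\cB},\qquad p_+=\frac1{1+\sqrt\cB},\qquad p_-=1-p_+.
\label{eq:par}
\end{equation}
We study (\ref{eq:bvp}) for all $b_\pm>0$ and $p_\pm>0$ with $p_++p_-=1$. Its natural direction of evolution is that of decreasing $v$.

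Call a smooth function on $r\ge0$, $v>v_*$ {\em decaying} if, for all $v_0>v_*$ and $\lambda>0$, it and each of its derivatives is $O\big((1+|v|)^N{\rm e}^{-\lambda r}\big)$ on $v\ge v_0$ for some $N$. We allow $v_*=-\infty$.

\begin{lemma}
\label{le:max}
Let $Z_\pm$ be decaying, with $\cL_\pm Z_\pm\le0$.
\begin{enumerate}
\item[(i)] If $Z_+\ge0$ at $r=0$, then $Z_+\ge0$ everywhere. The same holds for $Z_-$.
\item[(ii)] If $Z_+=Z_-$ and $p_+\partial_rZ_++p_-\partial_rZ_-\le0$ at $r=0$, then $Z_\pm\ge0$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
On a bounded $v$-interval, with non-negative values at its upper end, this is the weak maximum principle. Indeed, for large $C$ the functions $Z_\pm+\delta{\rm e}^{-Cv-r}$ are strict supersolutions, so their joint minimum cannot be negative and interior. In case (ii) it cannot be negative and lie at $r=0$, since both $r$-derivatives would then be non-negative.

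Now $\cL_\pm{\rm e}^{v-r}<0$ for $v\ge v_1$, say, and $Z_\pm+\delta{\rm e}^{v-r}\ge0$ for all sufficiently large $v$. So this inequality holds for all $v\ge v_1$. Let $\delta\to0$, and then apply the first part below $v_1$.
\end{proof}

For a solution of (\ref{eq:bvp}) we write
\[
U_+=\frac{\partial_rQ_+}{p_-},\qquad U_-=-\frac{\partial_rQ_-}{p_+},\qquad q(v)=Q_\pm(0,v),\qquad m(v)=U_\pm(0,v).
\]
Then $\cL_\pm U_\pm=0$, and evaluating $\cL_\pm Q_\pm=0$ at $r=0$ gives
\begin{equation}
q'=-p_-\big(b_+vm+\tfrac12\partial_rU_+\big)=p_+\big(b_-vm+\tfrac12\partial_rU_-\big).
\label{eq:flux}
\end{equation}

\begin{lemma}
\label{le:exist}
Problem (\ref{eq:bvp}) has exactly one solution on $v\in\mathbb R$ with $1-Q_+$ and $Q_-$ decaying. It satisfies $0\le Q_\pm\le1$ and $U_\pm>0$ for $r\ge0$, and
\begin{equation}
1-Q_+\le{\rm e}^{-2b_+vr},\qquad Q_-\le{\rm e}^{-2b_-vr}\qquad\text{for }v>0.
\label{eq:top}
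\end{equation}
There is a number $\varrho$, continuous in $b_\pm$ and $p_\pm$, such that
\begin{equation}
Q_\pm(r,v)\to\varrho\quad\text{as }v\to-\infty,\text{ uniformly for bounded }r.
\label{eq:bottom}
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:exist}. We define $\rn(\cA,\cB)$ to be $\varrho$ at the parameter values (\ref{eq:par}). The following theorem is proved in Appendix \ref{app:noise}.

\begin{theorem}
\label{th:noise}
For every $T>0$, the law of the solution of (\ref{eq:sde}) on $C([0,T],\mathbb R^2)$ converges weakly to $\rn\,\delta_{\Gamma^+}+(1-\rn)\,\delta_{\Gamma^-}$ as $\ee\to0$.
\end{theorem}

In particular, the probability of leaving a small rectangle about the two-fold at a point with $x>0$ tends to $\rn$. This is the limit considered in \cite{Si13}.

\subsection{Monotonicity and duality}

Replacing $(r,v)$ by $(\lambda r,\lambda^2v)$ multiplies both $b_\pm$ by $\lambda^3$. So $\varrho=R(p_+,b_-/b_+)$ for some function $R$. Also, $(1-Q_-,1-Q_+)$ solves (\ref{eq:bvp}) with the two sides exchanged, and therefore
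\begin{equation}
R(1-p,1/a)=1-R(p,a).
\label{eq:swap}
\end{equation}

\begin{lemma}
\label{le:mono}
Suppose $\theta=b_+-b_-\ge0$. Then $q$ is non-decreasing on $\mathbb R$, and
\begin{equation}
q'(v)\ge\tfrac12p_+p_-\theta\,|v|\,m(v)\quad\text{for }v\le0,\qquad\quad
q(\infty)=\frac{p_+b_+}{p_+b_++p_-b_-}.
\label{eq:mono}
\end{equation}
If instead $b_+\le b_-$, then $q$ is non-increasing.
\end{lemma}

\begin{proof}
The last statement follows from the first by exchanging the sides. Direct differentiation gives, for any $Z$,
\begin{equation}
\cL_+\big({\rm e}^{-\theta vr}Z\big)={\rm e}^{-\theta vr}\Big(\cL_-Z-\big[\theta r+\tfrac12(b_+^2-b_-^2)v^2\big]Z\Big),
\label{eq:gauge}
\end{equation}
and ${\rm e}^{-\theta vr}Z$ is decaying if $Z$ is. So Lemma \ref{le:max}(i) yields
\begin{equation}
U_+\le{\rm e}^{-\theta vr}U_-.
\label{eq:UU}
\end{equation}
Equality holds at $r=0$, so there $\partial_rU_--\partial_rU_+\ge\theta vm$. By (\ref{eq:flux}),
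\[
\frac{q'}{p_+p_-}=\tfrac12(\partial_rU_--\partial_rU_+)-\theta vm\ge-\tfrac12\theta vm,
\]
which is the inequality in (\ref{eq:mono}).

For $v>0$ we differentiate along the hyperbolas $rv={\rm const}$. Let
\[
Y_\pm=v^{-2}\partial_vQ_\pm-v^{-3}r\,\partial_rQ_\pm.
\]
These functions are decaying on $v>0$ and satisfy both boundary conditions of (\ref{eq:bvp}). Dropping subscripts, we have $\cL(Q_v)=-bQ_r$ and $\cL(rQ_r)=-2Q_v-bvQ_r$. Hence
\[
\cL_\pm Y_\pm=3v^{-4}r\,\partial_rQ_\pm=\pm3p_\mp v^{-4}r\,U_\pm.
\]
The two source terms have opposite signs, but (\ref{eq:UU}) allows us to compare them. Let $w$ be the decaying solution on $v>0$ of
\begin{equation}
\cL_-w=-3v^{-4}r\,U_-,\qquad w(0,v)=0.
\label{eq:w}
\end{equation}
It is constructed in Appendix \ref{app:exist}, and $w\ge0$ by Lemma \ref{le:max}(i). Put
\[
Z_+=Y_++p_-{\rm e}^{-\theta vr}w,\qquad Z_-=Y_--p_+w.
\]
Then $\cL_-Z_-=0$, while $\cL_+Z_+\le0$ by (\ref{eq:gauge}) and (\ref{eq:UU}). At $r=0$ we have $Z_\pm=v^{-2}q'$ and $p_+\partial_rZ_++p_-\partial_rZ_-=0$. Lemma \ref{le:max}(ii) gives $q'\ge0$.

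Finally, integrating (\ref{eq:bvp}) in $r$ gives
\[
\frac{d}{dv}\int_0^\infty\big[p_+(Q_+-1)+p_-Q_-\big]dr=v\big[(p_+b_++p_-b_-)q-p_+b_+\big].
\]
The integral is bounded as $v\to\infty$ by (\ref{eq:top}). This forces the stated value of $q(\infty)$.
\end{proof}

Now let $\tilde Q_\pm$ be the solution with the same $b_\pm$ but other weights $\tilde p_\pm$. Quantities associated with it carry a tilde. Define
\[
\rho_\pm(r,v)=\tilde p_\mp\tilde U_\pm(r,-v)>0.
\]
These functions solve the adjoint equations $\partial_v\rho_\pm=-b_\pm v\,\partial_r\rho_\pm+\frac12\partial_r^2\rho_\pm$. Suppose each of $H_\pm$ is a constant plus a decaying function. Integration by parts and (\ref{eq:flux}) give
\begin{equation}
\frac d{dv}\int_0^\infty\!\rho_\pm H_\pm\,dr=\int_0^\infty\!\rho_\pm\cL_\pm H_\pm\,dr\;\pm\;\tilde q'(-v)H_\pm(0,v)+\tfrac12\tilde p_\mp\tilde m(-v)\,\partial_rH_\pm(0,v).
\label{eq:green}
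\end{equation}
The total masses of $\rho_+$ and $\rho_-$ are $1-\tilde q(-v)$ and $\tilde q(-v)$. As $v\to-\infty$ the mass in $r\ge1$ tends to zero, by (\ref{eq:top}). As $v\to\infty$ the mass in $r\le1$ tends to zero, by (\ref{eq:bottom}).

\begin{lemma}
\label{le:pair}
The integrals
\[
I=\int_{-\infty}^\infty\tilde q'(-v)\big(q(v)-\varrho\big)\,dv,\qquad X=\frac12\int_{-\infty}^\infty\tilde m(-v)\,m(v)\,dv
\]
converge, and
\begin{equation}
\varrho\,\tilde\varrho=I+p_+\tilde p_+X,\qquad (1-\varrho)(1-\tilde\varrho)=I+p_-\tilde p_-X.
\label{eq:pair}
\end{equation}
\end{lemma}

\begin{proof}
The integral $I$ converges absolutely because $\tilde q$ is bounded and monotone. Take $H_\pm=Q_\pm-\varrho$ in (\ref{eq:green}). The right-hand side is then
\[
\pm\Big[\tilde q'(-v)\big(q(v)-\varrho\big)+\tfrac12p_\mp\tilde p_\mp\tilde m(-v)m(v)\Big].
\]
As $v\to-\infty$, both integrals $\int\rho_\pm H_\pm\,dr$ tend to $0$, by (\ref{eq:bottom}) and the concentration of mass in $r\le1$. As $v\to\infty$ they tend to $(1-\tilde\varrho)(1-\varrho)$ and $-\tilde\varrho\varrho$ respectively, by (\ref{eq:top}). Now integrate over $v$.
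\end{proof}

\subsection{The limiting probability}

\begin{theorem}
\label{th:rho}
The function $\rn$ is continuous on $(0,\infty)^2$ and has the following properties.
\begin{enumerate}
\item[(a)] $\rn(\cA,\cB)=\rn(\cB/\cA,\cB)$.
\item[(b)] The bounds (\ref{eq:bounds}) hold for $\cB\le1$, and hold in reverse for $\cB\ge1$. Moreover $\rn=1/(1+\sqrt\cB)$ if and only if $\cB=1$ or $\cB=\cA^2$.
\item[(c)] For fixed $\cB$, $\rn=\frac12+O(\sqrt\cA)$ as $\cA\to0$.
\item[(d)] For fixed $\cA$, $\rn$ is strictly decreasing in $\cB$.
\end{enumerate}
Consequently $\rn>\frac12$ if and only if $\cB<1$. For fixed $\cB\ne1$, the values of $\rn$ fill exactly the interval from $\frac12$ (excluded) to $1/(1+\sqrt\cB)$ (included).
\end{theorem}

\begin{proof}
Continuity is part of Lemma \ref{le:exist}. Write $p=p_+$.

(a) Subtracting the identities (\ref{eq:pair}) gives $\varrho+\tilde\varrho-1=(p_++\tilde p_+-1)X$. The choice $\tilde p_+=1-p$ shows that
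\begin{equation}
R(1-p,a)=1-R(p,a),\qquad\text{and in particular}\qquad R(\tfrac12,a)=\tfrac12.
\label{eq:dual}
\end{equation}
Together with (\ref{eq:swap}) this gives $R(p,a)=R(p,1/a)$, which is (a) by (\ref{eq:par}).

(b) Now choose $\tilde p_\pm=\frac12$, so that $\tilde\varrho=\frac12$. Then (\ref{eq:pair}) gives $X=1-4I$ and
\begin{equation}
\varrho=p-(4p-2)I=\tfrac12+(p-\tfrac12)X.
\label{eq:key}
\end{equation}
If $\cB=1$, then $p=\frac12$. If $\cB=\cA^2$, then $b_+=b_-$, so $q$ is constant by Lemma \ref{le:mono} and $I=0$. In either case $\varrho=p$ and the two bounds agree.

All three members of (\ref{eq:bounds}) are unchanged by $\cA\mapsto\cB/\cA$, and are replaced by their complements under $(\cA,\cB)\mapsto(1/\cA,1/\cB)$. So it remains to treat $\cA^2<\cB<1$, where $b_+>b_-$ and $p>\frac12$. By Lemma \ref{le:mono}, $q$ and $\tilde q$ are non-decreasing and have positive derivative on $v<0$. Hence
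\[
0<I\le\big(\tilde q(\infty)-\tfrac12\big)\big(q(\infty)-\varrho\big),\qquad\text{where}\quad q(\infty)=\frac1{1+\cA},\quad\tilde q(\infty)=\frac{\sqrt\cB}{\cA+\sqrt\cB}.
\]
By (\ref{eq:key}), the first inequality gives $\varrho<p$. The second gives $p-\varrho\le\kappa\,(q(\infty)-\varrho)$, with
\[
\kappa=\frac{1-\sqrt\cB}{1+\sqrt\cB}\cdot\frac{\sqrt\cB-\cA}{\sqrt\cB+\cA}\in(0,1).
\]
Therefore
\[
\varrho\ge\frac{p-\kappa\,q(\infty)}{1-\kappa}=\frac{\cA^2+2\cA+\cB}{2(\cA+\cB)(1+\cA)}=\frac12\left(\frac{\cA}{\cA+\cB}+\frac1{1+\cA}\right).
\]

Parts (c) and (d) are proved in Appendix \ref{app:cd}. The left-hand side of (\ref{eq:bounds}) equals $\frac12+\frac{\cA(1-\cB)}{2(\cA+\cB)(1+\cA)}$, so the final assertions follow from (b), (c) and continuity.
\end{proof}

\section{Conclusions}
\label{sec:conc}

With Theorems \ref{th:delay} and \ref{th:noise}, all three of the limits proposed in \cite{Si13} are established. Each depends only on $\cA$ and $\cB$, and each is carried by the two orbits $\Gamma^\pm$.

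The perturbations can favour opposite sides. Hysteresis favours the right when $\cA>\cB$, whereas noise does so when $\cB<1$, whatever the value of $\cA$. This also contrasts with an ordinary repelling point, where selection by noise depends only on the normal components of the vector field \cite{PiPr15}. There is nevertheless a link with hysteresis: the left-hand side of (\ref{eq:bounds}) is the average of $\varrho_{\rm hy}$ over the symmetry $\cA\mapsto\cB/\cA$. For moderate parameter values the enclosure is narrow. For example, $0.65\le\rn(1,\frac14)<\frac23$.

We have not found closed formulas for $\rn$ or $\rt$. We have also not shown that $\rn$ is monotone in $\cA$ on each side of its extremum at $\cA=\sqrt\cB$. The numerical scheme of \cite{Si13} for $\rt$ relies on there being exactly two perpetually switching orbits. Appendix \ref{app:delay} shows only that there are finitely many, which suffices for Theorem \ref{th:delay}. Two-folds in higher dimensions are not treated here.

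\appendix

\section{Proof of Lemma \ref{le:model}}
\label{app:delay}

Suppose an orbit crosses the axis at $(0,-z)$ after $x$ has had constant sign for unit time. Label the current and subsequent modes $0,1,2,\ldots$, with constants $\alpha_n,\gamma_n$ of period two in $n$. Mode $0$ lasts for unit time, during which the distance from the axis is $\alpha_0t(z-\gamma_0t/2)$ until this vanishes. If there is a further zero $(0,-z')$ with $z'>0$, it occurs after time $1$, it is of the same type, and
\begin{equation}
z'^2=(z-\gamma_0)^2-\frac{\alpha_0\gamma_1}{\alpha_1}(2z-\gamma_0).
\label{eq:half}
\end{equation}
This relation is at most two-to-one. So it suffices to consider the last zero with $y<0$, and to show that only finitely many values of $z$ lead to infinitely many later zeros.

If $z\ge\gamma_0/2$, then $x$ never changes sign again, because for $y>0$ each mode drives the orbit towards its own side. If $z<\gamma_0/2$, the orbit recrosses at $y=z$, and mode $0$ lasts a further time $d_0=1-2z/\gamma_0\in(0,1)$.

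In general, suppose that at a crossing with $y>0$ mode $n$ has time $d_n\in(0,1)$ left to run, and is followed by mode $n+1$ for time $1-d_n$. Let $\eta_n$ be the value of $y$ at the switch between them, so that $\eta_n>\gamma_nd_n$ and $\eta_0=\gamma_0(1+d_0)/2$. The time $e_n$ that mode $n+1$ needs to return the orbit to the axis is the positive root of
\begin{equation}
e_n\big(\eta_n+\tfrac12\gamma_{n+1}e_n\big)=k_nd_n\big(\eta_n-\tfrac12\gamma_nd_n\big),\qquad k_n=\alpha_n/\alpha_{n+1}.
\label{eq:e}
\end{equation}
Set
\begin{equation}
d_{n+1}=1-d_n-e_n,\qquad \eta_{n+1}=\eta_n+\gamma_{n+1}(1-d_n).
\label{eq:rec}
\end{equation}
If $d_{n+1}>0$, the situation repeats with $n+1$ in place of $n$. Otherwise $x$ never changes sign again. We must therefore show that the set $K$ of $d_0\in(0,1)$ for which every $d_n$ is positive is finite.

{\em Compactness.} On $K$ we have $e_n<1$ and $\eta_n\ge\gamma_0/2$, so (\ref{eq:e}) gives $cd_n\le e_n\le Cd_n$. Thus $d_n<1/(1+c)$ for all $n$. Since $d_{n+1}\ge1-(1+C)d_n$, the $d_n$ are also bounded away from $0$, uniformly in $n$ and $d_0$. Hence $K$ is compact.

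{\em An analytic equation for $K$.} Let $\gamma=\min\gamma_\pm$. The root of (\ref{eq:e}) is holomorphic in $(1/\eta,d)$ for $|d|<2$ and $|\eta|$ large. It has the form $k_nd+\hat e_n(\eta,d)$, where for $|d|\le1$
\[
\hat e_n=O(|\eta|^{-1}),\qquad \partial_d\hat e_n=O(|\eta|^{-1}),\qquad \partial_\eta\hat e_n=O(|\eta|^{-2}).
\]
Let $S$ be large, and fix $N$ with $\gamma\lfloor N/2\rfloor>S$. Let $\mathcal K$ be the closed convex set of complex sequences $(d_n)_{n\ge N}$ with $|d_n|\le1$ and ${\rm Re}(d_n+d_{n+1})\le1$. Given $\eta_N$ with ${\rm Re}\,\eta_N>S$, define the later $\eta_n$ by the second equation of (\ref{eq:rec}). Then ${\rm Re}\,\eta_n>S+\gamma\lfloor(n-N)/2\rfloor$ on $\mathcal K$. The first equation of (\ref{eq:rec}) says that $(d_n)$ is a fixed point of
\[
\Psi(d)_n=\frac{1-d_{n+1}-\hat e_n(\eta_n,d_n)}{1+k_n}.
\]
A change of size $\delta$ in the supremum norm alters $\eta_n$ by at most $C(n-N)\delta$, and $(n-N)/|\eta_n|^2=O(1/S)$. So the Lipschitz constant of $\Psi$ on $\mathcal K$ is at most $\max_n(1+k_n)^{-1}+O(1/S)<1$.

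The sequence $d_n^*=1/(1+k_n+k_n^2)$ lies in the interior of $\mathcal K$, and $\Psi(d^*)-d^*=O(1/S)$. For large $S$, the map $\Psi$ therefore sends a small ball about $d^*$ into itself. It has a fixed point in this ball and no other in $\mathcal K$. The fixed point is a uniform limit of iterates, so it is holomorphic in $\eta_N$, and its entries lie in $(0,1)$ when $\eta_N$ is real. Denote its first entry by $h(\eta_N)$.

Let $\mathcal O\supset K$ be the open set of $d_0\in(0,1)$ for which $d_1,\ldots,d_N>0$. On $\mathcal O$ we have $d_n+d_{n+1}<1$ for $n<N$, and so $\eta_N>S$. By the above, $K$ is the zero set in $\mathcal O$ of $d_N-h(\eta_N)$, which is a real-analytic function of $d_0$. If $K$ were infinite it would have an accumulation point in $\mathcal O$, and so would contain a whole component of $\mathcal O$. This is impossible for a compact subset of $\mathcal O$. \qed

\medskip
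Lastly we check that $0<\varphi(L)<1$. An orbit that crosses with $\gamma_0/2<z<\gamma_0$ never returns to the axis. This gives an open set of orbits escaping to each side. For every $z'>0$, (\ref{eq:half}) has a root $z>z'+\gamma_0$ depending continuously on $z'$. So these open sets can be followed backwards until they meet $J(L)$.

\section{Proof of Lemma \ref{le:exist}}
\label{app:exist}

Uniqueness follows from Lemma \ref{le:max}(ii).

{\em Existence.} The functions $p_+Q_++p_-Q_-$ and $Q_+-Q_-$ satisfy backward heat equations with Neumann and Dirichlet conditions respectively, coupled only through first-order terms. So the classical H\"older theory \cite[Ch.~IV]{LaSo68} applies, and we use two of its consequences. First, smooth terminal data that are constant near $r=0$ and for large $r$ give a smooth solution, with bounded derivatives on bounded $v$-intervals. Second, on any box, which may meet $r=0$, the derivatives of a solution are bounded in terms of its supremum on a larger box.

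Let $\chi$ be smooth and non-decreasing, with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. Solve (\ref{eq:bvp}) for $v\le T$ with $Q_+=\chi(Tr)$ and $Q_-=0$ at $v=T$. The maximum principle gives $0\le Q_\pm\le1$. It also gives $U_\pm\ge0$, because by (\ref{eq:flux}) these functions agree at $r=0$ and satisfy a Robin condition there. For $\lambda>0$ the functions
\[
\phi_\pm=\exp\Big(-\lambda r+\int_v^\infty\max\big\{0,\tfrac12\lambda^2-\lambda b_\pm s\big\}\,ds\Big)
\]
satisfy $\cL_\pm\phi_\pm\le0$ and $\phi_\pm\ge{\rm e}^{-\lambda r}$. Hence $1-Q_+\le{\rm e}^{\lambda/T}\phi_+$ and $Q_-\le\phi_-$.

Apply the derivative estimates on boxes of width $(1+|v|)^{-1}$ in $r$ and $(1+|v|)^{-2}$ in $v$. After rescaling to unit size, the coefficients are uniformly bounded on such boxes. So each derivative costs only a power of $1+|v|$, uniformly in $T$. A subsequence converges as $T\to\infty$ to a solution with $1-Q_+$ and $Q_-$ decaying. Taking $\lambda=2b_\pm v$ gives (\ref{eq:top}).

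The solution $w$ of (\ref{eq:w}) is obtained in the same way, as a limit of solutions that vanish at $v=T$. Here a multiple of $(1+v)^N{\rm e}^{-\lambda r}$ is a barrier for large $v$, and a multiple of ${\rm e}^{-Cv-\lambda r}$ is a barrier on each compact interval in $v>0$.

{\em Positivity.} Suppose one of $U_\pm$ vanishes at a point $(r_0,v_0)$ with $r_0>0$. By the strong maximum principle \cite{PrWe67} it vanishes for all $v\ge v_0$, and by Lemma \ref{le:max}(i) so does the other. Then $Q_+=1$ and $Q_-=0$ for $v>v_0$, which contradicts (\ref{eq:bvp}). If $m(v_0)=0$, Hopf's lemma gives $\partial_rU_\pm(0,v_0)>0$, which contradicts (\ref{eq:flux}).

{\em The limit $v\to-\infty$.} Let $b=\min b_\pm$, and define
\[
E(v)=\int_0^\infty(\partial_rQ_+-\partial_rQ_-)\,{\rm e}^{-r}dr\in[0,1],\qquad
\bar Q(v)=\sum_\pm p_\pm\int_0^\infty Q_\pm{\rm e}^{-r}dr.
\]
Integrating by parts and using (\ref{eq:flux}), we find
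\begin{align*}
E'&=\tfrac12m-\sum_\pm\big(b_\pm v+\tfrac12\big)\int_0^\infty|\partial_rQ_\pm|\,{\rm e}^{-r}dr,\\
\bar Q'&=-\sum_\pm p_\pm\big(b_\pm v+\tfrac12\big)\int_0^\infty\partial_rQ_\pm\,{\rm e}^{-r}dr.
\end{align*}
For $v\le0$ it follows that $E'\ge-(bv+\frac12)E$, and so $E\le{\rm e}^{-bv^2/2-v/2}$. Also $|\bar Q'|\le C(1+|v|)E$. Thus $\bar Q$ has a limit $\varrho$ as $v\to-\infty$, and the convergence is locally uniform in the parameters. Since $|\bar Q-q|\le E$ and $|Q_\pm-q|\le{\rm e}^rE$, we obtain (\ref{eq:bottom}). By the derivative estimates and uniqueness, $\bar Q(v)$ is continuous in the parameters for each $v$. Hence so is $\varrho$. \qed

\section{Proof of Theorem \ref{th:noise}}
\label{app:noise}

We may enlarge $T$ so that $y_0+cT>0$, with $c$ as in (\ref{eq:global}). Put $\nu=\ee^{2/3}$, $x=\nu^2u$, $y=\nu v$ and $t=\nu s$. Then for $\pm u>0$
\[
du=\nu^{-1}f^\pm(\nu^2u,\nu v)\,ds+dM_1,\qquad dv=g^\pm(\nu^2u,\nu v)\,ds+\nu\,dM_2,
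\]
where $M_1$ and $M_2$ are continuous martingales with $d\langle M_i\rangle\le C\,ds$. Let $K$ be a bound for $|\partial_xf^\pm|$, and let $\omega=|v|/(1+\nu|v|)$. By (\ref{eq:global}), the drift of $|u|$ away from $u=0$ is
\begin{equation}
\le-c\,\omega+K\nu|u|\quad\text{if }v<0,\qquad\qquad\ge c\,\omega-K\nu|u|\quad\text{if }v>0.
\label{eq:drift}
\end{equation}

Let $\tau_\ell$ be the first time at which $v=\ell$. We fix a large $L$, and $o(1)$ refers to $\nu\to0$. Since $g^\pm\ge c$, the mean time taken by $v$ to rise by $\Delta$ is at most $\Delta/c$. The probability that $v$ ever falls more than $1$ below its value at a given stopping time is $o(1)$, because $\exp(-c'v/\nu^2)$ is a supermartingale for small $c'>0$. Also, with probability $1-o(1)$, we have $\tau_{L/2}+1\le\tau_L\le T/\nu$, provided $L>2\sup g^\pm$.

{\em Step 1: approach.} While $v\le-L$ and $|u|\le1$, and for small $\nu$, the drift of $u^4$ is at most
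\[
-2c\,\omega|u|^3+Cu^2\le C\omega^{-2}\le C(v^{-2}+\nu^2).
\]
It\^o's formula for the convex function $-1/v$ on $v<0$ gives $\mathbb E\int_0^{\tau_{-L}}v^{-2}ds\le1/(cL)$. Also $\mathbb E\,\tau_{-L}\le C/\nu$. Stopping when $|u|=1$, we obtain
\begin{equation}
\mathbb P\big(|u(\tau_{-L})|>1\big)\le C/L+o(1).
\label{eq:s1}
\end{equation}

{\em Step 2: passage.} Let $Q(u,v)$ be the solution of (\ref{eq:Q}) given by Lemma \ref{le:exist}. It is $C^1$, and its second derivatives are locally bounded and continuous off $u=0$. The process spends zero time on $u=0$, so mollification shows that It\^o's formula applies to $Q$.

Start at time $\tau_{-L}$, on the event $|u|\le1$. Stop at $\tau_L$, or earlier if $v=-2L$ or $|u|=\Lambda$. Up to this time, whose mean is at most $2L/c$, the drift of $u$ is at most $CL$ in size for small $\nu$. So the probability of stopping early is at most $C(L)/\Lambda+o(1)$. On the compact region concerned we have, uniformly,
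\[
\nu^{-1}f^\pm\to\pm\alpha_\pm v,\qquad g^\pm\to\gamma_\pm,\qquad d\langle M_1\rangle/ds\to1.
\]
By (\ref{eq:Q}), the drift of $Q(u,v)$ therefore tends to zero uniformly. Let $\nu\to0$ and then $\Lambda\to\infty$. Using (\ref{eq:s1}), we get
\begin{equation}
\big|\mathbb E\,Q(u(\tau_L),L)-\rn\big|\le\sup_{|u|\le1}|Q(u,-L)-\rn|+C/L+o(1).
\label{eq:s2}
\end{equation}

{\em Step 3: escape.} Let $\phi=\exp(-{\rm e}^{K\nu s}|u|)$. Consider the times from $\tau_{L/2}$ until $s=T/\nu$ or until $v$ falls to $L/4$, whichever is first. Here $\omega\ge L/8$ for small $\nu$. By Tanaka's formula and (\ref{eq:drift}), the drift of $\phi$ is at most $(-c\,\omega+C)\phi$, and the local time term is non-positive.

So for large $L$ the process ${\rm e}^{c'L(s-\tau_{L/2})}\phi$ is a non-negative supermartingale starting at or below $1$, where $c'>0$ is independent of $L$. Whenever $|u|\le1$ we have $\phi\ge\exp(-{\rm e}^{KT})$. By the maximal inequality, the probability that this happens after $\tau_{L/2}+1$ is at most $C{\rm e}^{-c'L}$. Let $G^\pm$ be the event that $\tau_L\le T/\nu$ and $\pm u>1$ throughout $[\tau_L,T/\nu]$. We have shown that
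\begin{equation}
\mathbb P(G^+)+\mathbb P(G^-)\ge1-C{\rm e}^{-c'L}-o(1).
\label{eq:s3}
\end{equation}

By (\ref{eq:top}), $Q(u(\tau_L),L)$ is within ${\rm e}^{-cL}$ of $1$ on $G^+$, and of $0$ on $G^-$. So (\ref{eq:bottom}), (\ref{eq:s2}) and (\ref{eq:s3}) show that $\mathbb P(G^+)\to\rn$ and $\mathbb P(G^-)\to1-\rn$, when first $\nu\to0$ and then $L\to\infty$. For small $\ee$ we have $L\nu<\sqrt\ee$, so paths in $G^+$ head right and paths in $G^-$ head left. The noise term in (\ref{eq:sde}) tends to zero uniformly in probability, and Lemma \ref{le:paths} completes the proof. \qed

\section{Proof of Theorem \ref{th:rho}(c) and (d)}
\label{app:cd}

(c) Rescale so that $b_-=1$ and $b_+=1+\theta=\sqrt\cB/\cA$. By (\ref{eq:key}) it suffices to show that $X=O(\theta^{-1/2})$ as $\theta\to\infty$. Constants may depend on $\cB$ but not on $\theta$.

Fix $v_0$ and put $\lambda=4+2|v_0|$. On the triangle $r\ge0$, $v\ge v_0$, $\lambda r+v-v_0\le1$, the function $h=(1-\lambda r-v+v_0)^2$ satisfies
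\[
\cL_-h\ge\lambda^2-2-2\lambda(1+|v_0|)>0.
\]
We have $Q_-\ge q(v_0)h$ on the sloping side, where $h=0$. The same holds on $r=0$, because $q$ is non-decreasing. So it holds throughout the triangle, with equality at $(0,v_0)$. Comparing $r$-derivatives there gives $p_+m(v_0)\le2\lambda$. Combining this with (\ref{eq:mono}), we have
\[
m(v)\le C(1+|v|),\qquad\int_0^\infty v\,m(-v)\,dv\le C/\theta,
\]
and the same bounds hold for $\tilde m$. Hence for $0<\delta\le1$, splitting the integral at $\delta$,
\[
X\le C\int_0^\infty(1+v)\big(m(-v)+\tilde m(-v)\big)\,dv\le C\Big(\delta+\frac1{\delta\theta}\Big).
\]
Now take $\delta=\theta^{-1/2}$.

(d) By (\ref{eq:swap}) it suffices to treat $\cB<\cB'\le\cA^2$. Let $Q$ be the solution for $(\cA,\cB)$. Here $b_->b_+$, so $q'\le0$. Since $\cL_-(\partial_vQ_-)=b_-p_+U_->0$, Lemma \ref{le:max}(i) shows that $Q_v\le0$ for $u<0$, and $Q_v$ does not vanish identically there.

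Let primes denote the parameters and operators for $(\cA,\cB')$. Put $H_+(r,v)=Q(r,v)$ and $H_-(r,v)=Q(-r/\sqrt{\cB'},v)$. These satisfy the boundary conditions of (\ref{eq:bvp}) with weights $p'_\pm$, and
\[
\cL'_+H_+=0,\qquad\cL'_-H_-=(1-\cB/\cB')\,Q_v\le0.
\]
Apply (\ref{eq:green}) with $b'_\pm$ and $\tilde p_\pm=p'_\mp$, and add the two identities. The boundary terms cancel, so $\sum_\pm\int\rho_\pm H_\pm\,dr$ is non-increasing in $v$ and not constant. Its limit as $v\to-\infty$ is $\rn(\cA,\cB)$. Its limit as $v\to\infty$ is $1-\tilde\varrho$, which equals $\rn(\cA,\cB')$ by (\ref{eq:dual}). \qed

\begin{thebibliography}{99}

\bibitem{BaBa82}
R.~Bafico and P.~Baldi.
Small random perturbations of Peano phenomena.
{\em Stochastics}, 6:279--292, 1982.

\bibitem{BuOu09}
R.~Buckdahn, Y.~Ouknine, and M.~Quincampoix.
On limiting values of stochastic differential equations with small noise intensity tending to zero.
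{\em Bull. Sci. Math.}, 133:229--237, 2009.

\bibitem{Fi88}
A.F.~Filippov.
{\em Differential Equations with Discontinuous Righthand Sides}.
Kluwer, 1988.

\bibitem{KuPi20}
A.~Kulik and A.~Pilipenko.
On regularization by a small noise of multidimensional ODEs with non-Lipschitz coefficients.
arXiv:2007.10911, 2020.

\bibitem{LaSo68}
O.A.~Ladyzhenskaya, V.A.~Solonnikov, and N.N.~Ural'tseva.
{\em Linear and Quasi-linear Equations of Parabolic Type}.
American Mathematical Society, 1968.

\bibitem{NoSa26}
D.D.~Novaes, P.~Santana, and D.J.W.~Simpson.
Hopf-like bifurcations induced by hysteresis and time-delay near monodromic tangential singularities.
arXiv:2608.10581, 2026.

\bibitem{PiPr15}
A.~Pilipenko and F.N.~Proske.
On a selection problem for small noise perturbation in multidimensional case.
arXiv:1510.00966, 2015.

\bibitem{PrWe67}
M.H.~Protter and H.F.~Weinberger.
{\em Maximum Principles in Differential Equations}.
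Prentice-Hall, 1967.

\bibitem{ReYo99}
D.~Revuz and M.~Yor.
{\em Continuous Martingales and Brownian Motion}.
Springer, 3rd edition, 1999.

\bibitem{Si76}
D.~Siegmund.
The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes.
{\em Ann. Probab.}, 4:914--924, 1976.

\bibitem{Si13}
D.J.W.~Simpson.
On resolving singularities of piecewise-smooth discontinuous vector fields via small perturbations.
arXiv:1304.4317, 2013.

\bibitem{SiJe15}
D.J.W.~Simpson and M.R.~Jeffrey.
Fast phase randomisation via two-folds.
arXiv:1507.06003, 2015.

\end{thebibliography}

\end{document}
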